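# Regime-Switching Factor Models for High-Dimensional Time Series with an Unknown Switching Mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a factor model whose loading matrix switches among finitely many unobserved regimes. No threshold variable or transition law is given. The noise is serially independent, with a different unknown distribution in each regime, and it may be so strongly cross-correlated that individual observations cannot be classified. We prove that a rank condition on the serial dependence of the factors identifies the loading spaces, the number of factors and the number of regimes. In fixed dimension, the loading spaces are estimated at rate $n^{-1/2}$ without any moment condition on the noise. When the dimension $p$ diverges, a regime of strength $\delta$ is estimated at rate $p^{\delta/2}n^{-1/2}$, which would be optimal even if the regimes and factors were observed. We also obtain a test for the existence of switching and a procedure for selecting a threshold variable, both with error control at every sample size.

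## 1 Introduction

Factor models reduce the dynamics of a large panel to those of a few latent series. For an observed $p\times1$ series they take the form
$$\mathbf y_t=\mathbf A\mathbf x_t+\boldsymbol\varepsilon_t ,$$
where $\mathbf x_t$ is a $k\times 1$ factor and $\mathbf A$ is the loading matrix. Signal and noise can be separated in two ways. The first restricts the cross-sectional dependence of the noise and lets $p$ diverge (Bai and Ng, 2002). The second takes the noise to be white and leaves its cross-sectional dependence free (Peña and Box, 1987; Lam, Yao and Bathia, 2011). The column space $\mathcal M(\mathbf A)$ is then identified for finite $p$. We work in the second setting.

Loadings often change with the state of the economy. Liu and Chen (2020) let an observed threshold variable select between two loading matrices, and derived convergence rates when that variable is given. Massacci (2017) treated a related model in the first setting. Liu and Chen regard finding the threshold variable as the main difficulty of the approach. Their search procedure starts by fitting the hidden-regime model of Liu and Chen (2016), for which the loading rates were established with the regimes known. They also leave open how to test whether the loadings switch at all.

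A basic question is therefore unresolved: with no threshold variable, do the data determine the loading spaces, and how accurately? Autocovariances do not answer it. If the regimes are drawn independently with probabilities $\pi_i$, the autocovariances at nonzero lags depend on the loadings only through $\sum_i\pi_i\mathbf A_i$.

The closest results belong to the first setting. Urga and Wang (2024) estimate switching loadings without a model for the regimes. They assume pervasive factors and weakly dependent noise, so that each observation can be classified consistently as $p\to\infty$. Barigozzi and Massacci (2022) study Markov switching, also with weakly correlated noise. These arguments do not apply when $p$ is fixed or when the noise is as large as the signal in the loading directions.

There is also related work on deconvolution and mixtures. Gassiat, Le Corff and Lehéricy (2022) separate a dependent signal from unknown noise, provided the noise is independent of the signal and the signal has lighter than Gaussian tails. Algebraic sets and mixtures of subspaces have been recovered under noise from a specified family (González-Sanz et al., 2025; Chakraborty and Nguyen, 2026). Kitamura and Laage (2018) allow unknown component errors in switching regressions, where the regressors are observed.

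We show that the threshold variable is not needed. The model is identified in finite dimension, with any number of regimes, intersecting loading spaces and arbitrary regime-specific noise laws. For strong regimes we attain the rate that Liu and Chen (2020) obtain with the threshold variable given. For weak regimes, under a further condition on the noise covariance, we attain the optimal rate, which is faster than theirs when all regimes are weak.

The method uses lagged characteristic functions, as in Hong (1999). The main step adapts the finite-difference proof of the Darmois–Skitovich theorem (Kagan, Linnik and Rao, 1973) to sums in which every term has an unknown multiplier. It yields a Lipschitz bound for the loading spaces, so no deconvolution is required.

Section 2 gives the model and the identification theorem. Section 3 treats estimation, and Section 4 treats testing and the search for a threshold variable. Conditions and proofs are in the Appendix.

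## 2 Factor model with unobserved regimes

Let
$$\mathbf y_t=\sum_{i=1}^m(\mathbf A_i\mathbf x_t+\boldsymbol\varepsilon_{t,i})I_{t,i},\tag{1}$$
where exactly one of the unobserved indicators $I_t=(I_{t,1},\dots,I_{t,m})$ equals one. The noise $\boldsymbol\varepsilon_{t,i}$ has an unknown characteristic function $\varphi_i$. It is independent of the past and of the current factor and regime. We call $(\mathbf A_1,\dots,\mathbf A_m)$ *admissible* if all the matrices have rank $k$ and their column spaces are distinct.

An *instrument* is an observed variable $w_t$, determined before the noise at time $t$, with values in the unit ball of a separable complex Hilbert space $\mathcal H$. Write $\iota=\sqrt{-1}$ and let $\mu$ be the standard normal law. The default instrument, for a fixed lag $h\geq1$, is
$$w_t(\omega)=\exp(\iota\omega'\mathbf y_{t-h}),\qquad \mathcal H=L^2(\mu).\tag{2}$$
Conditioning on everything but the current noise gives
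$$\Psi(u):=E(e^{\iota u'\mathbf y_t}w_t)=\sum_{i=1}^m\varphi_i(u)g_i(\mathbf A_i'u),\qquad g_i(v)=E(e^{\iota v'\mathbf x_t}I_{t,i}w_t).\tag{3}$$

**Definition.** A continuously differentiable function $g$ from the closed unit ball of $\mathbb R^k$ to $\mathcal H$ is *nondegenerate* if for every $J$ there is $\rho\in(0,1/2)$ with the following property. For any distinct $v_1,\dots,v_J$ of norm at most $\rho$, there are points $v$ arbitrarily close to zero at which the $J(k+1)$ vectors
$$g(v+v_a),\ \partial_1g(v+v_a),\ \dots,\ \partial_kg(v+v_a),\qquad a=1,\dots,J,\tag{4}$$
are linearly independent.

The usual rank condition says that no linear function of the factors is orthogonal to the lags. Nondegeneracy asks the same of certain trigonometric functions, and is a weak form of completeness (Newey and Powell, 2003). It concerns one regime at a time. The functions $g_i$ may be proportional to one another, as they are under independent switching.

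**Theorem 1.** *Assume Conditions 1–2 in Appendix A.1, and let $g_1,\dots,g_m$ be nondegenerate. Consider any other model of the form (1) that satisfies Condition 1 and gives the same law of $(\mathbf y_t,w_t)$. It may have any finite number of regimes and loading matrices $\widetilde{\mathbf A}_j$ of any ranks. Then each $\mathcal M(\mathbf A_i)$ is contained in some $\mathcal M(\widetilde{\mathbf A}_j)$.*

*In particular, the other model has at least $k$ factors. If it has $k$ factors, it has at least $m$ regimes. If it has $k$ factors and $m$ regimes, it has the same loading spaces.*

The next result gives primitive conditions. We call $(\mathbf x_t,I_t)$ *exogenous* if this process is independent of the noise and the noise is i.i.d. over $t$. Put
$$K_{ij}(v,s)=E(e^{\iota v'\mathbf x_t+\iota s'\mathbf x_{t-h}}I_{t,i}I_{t-h,j}).$$

**Proposition 1.** *Assume Conditions 1–2 and use the instrument (2). Let $(\mathbf y_t,\mathbf x_t,I_t)$ be stationary and ergodic with $E\|\mathbf x_t\|^2<\infty$. All the $g_i$ are nondegenerate, and Condition 3 holds, in each of the following cases.*

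*(a) (Linear dynamics.) The process $(\mathbf x_t,I_t)$ is exogenous. For each $i$ there is a $j$ such that $\{I_{t,i}I_{t-h,j}=1\}$ has positive probability and, given this event, $\mathbf x_{t-h}$ has a density and $\mathbf x_t=\boldsymbol\Phi\mathbf x_{t-h}+\boldsymbol\eta$. Here $\boldsymbol\Phi$ is nonsingular and $\boldsymbol\eta$ is independent of $\mathbf x_{t-h}$.*

*(b) (One factor, general dynamics.) The process $(x_t,I_t)$ is exogenous, $k=1$, and $Ee^{c|x_t|}<\infty$ for some $c>0$. For each $i$, some $K_{ij}(v,s)$ is not a finite sum of products of a function of $v$ and a function of $s$.*

*(c) (Self-exciting switching.) We have $h=1$, $I_t$ is a measurable function of $\mathbf y_{t-1}$, and every regime has positive probability. The noise laws are nonsingular normal, and $\mathbf x_t$ has a density. Moreover $\mathbf x_t=\boldsymbol\Phi\mathbf x_{t-1}+\boldsymbol\eta_t$, with $\boldsymbol\Phi$ nonsingular and $\boldsymbol\eta_t$ independent of $(\mathbf x_{t-1},\mathbf y_{t-1})$.*

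**Remark 1.** Case (a) covers every Gaussian factor process that has a nonsingular lag-$h$ autocovariance and is independent of the regimes. The switching may be independent, Markov or driven by an external threshold variable. Case (b) allows factors with no autocorrelation, and regimes determined by the sign of the current factor. Neither case restricts the noise laws.

**Remark 2.** Rank conditions on second moments do not suffice in general. Let $x_t\in\{1,2\}$ be a Markov chain with positive transition probabilities. Given its path, choose regime 1 independently with probability $x_t/3$, and regime 2 otherwise. Now regard the value of $x_t$ as the regime, and absorb the random choice of loading into centered noise. This gives a second representation (1), with loadings $(\mathbf A_1+2\mathbf A_2)/3$ and $(2\mathbf A_1+\mathbf A_2)/3$. All the moments $E(x_tx_{t+h}I_{t,i}I_{t+h,j})$ are positive in both.

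**Remark 3.** The noise law must be constant over time within a regime, whereas Liu and Chen (2020) allow Gaussian noise with time-varying covariance. Urga and Wang (2024) allow weak serial correlation in the noise and obtain limit distributions. We do not cover these features.

## 3 Estimation procedure without a threshold variable

Let $\mathbf P_L$ be the orthogonal projection onto $L$. For $k$-dimensional spaces we use the distance of Liu and Chen (2020),
$$\mathcal D(L,\widetilde L)=\{1-\operatorname{tr}(\mathbf P_L\mathbf P_{\widetilde L})/k\}^{1/2}=\|(\mathbf I-\mathbf P_L)\mathbf P_{\widetilde L}\|_F/\sqrt k .$$
For two $m$-tuples of spaces, $\mathcal D$ is the largest of the $m$ distances, minimized over relabelings. The true tuple is $\mathcal L_0=(\mathcal M(\mathbf A_1),\dots,\mathcal M(\mathbf A_m))$. We write $\|\cdot\|_{\min}$ for the smallest singular value and $\lambda_j$ for the $j$th largest eigenvalue. The letters $c,C$ denote positive constants.

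### 3.1 Estimation of the loading spaces

Let $p$ be fixed for now, and define
$$\widehat\Psi(u)=\frac1n\sum_{t=1}^ne^{\iota u'\mathbf y_t}w_t,\qquad \widehat g_i(v)=\frac1n\sum_{t=1}^ne^{\iota v'\mathbf x_t}I_{t,i}w_t .$$
Only $\widehat\Psi$ is observable. For a tuple $\mathcal L=(L_1,\dots,L_{m'})$ of subspaces, the objective function is
$$G(\mathcal L;\Psi)=\inf_{\psi_j,\chi_j}\Big\|\Psi(u)-\sum_{j=1}^{m'}\psi_j(u)\chi_j(\mathbf P_{L_j}u)\Big\|_\mu,\qquad \widehat G(\mathcal L)=G(\mathcal L;\widehat\Psi).\tag{5}$$
Here $\|\cdot\|_\mu$ is the norm of $L^2(\mu;\mathcal H)$. The infimum is over all continuous scalar functions $\psi_j$ and continuous $\mathcal H$-valued functions $\chi_j$. Let $\widehat{\mathcal L}$ minimize $\widehat G$, to within $n^{-1/2}$, over $m$-tuples of $k$-dimensional spaces.

**Theorem 2.** *Under Conditions 1–3, $\mathcal D(\widehat{\mathcal L},\mathcal L_0)=O_p(n^{-1/2})$.*

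No moment of the noise and no mixing rate is needed. Remark 6 in Appendix A.2 shows that the infimum over functions in (5) can be replaced by an eigenanalysis of finite matrices.

### 3.2 When the numbers of factors and regimes are unknown

Fix an upper bound $\bar m\ge m$. Consider the pairs $(k',m')$, $m'\le\bar m$, for which some $m'$-tuple of $k'$-dimensional spaces has $\widehat G\le(\log n/n)^{1/2}$. Let $(\widehat k,\widehat m)$ be the first such pair in lexicographic order.

**Corollary 1.** *Under Conditions 1–3, $P(\widehat k=k,\ \widehat m=m)\to1$.*

### 3.3 When the dimension diverges

Let regime $i$ have strength $\delta_i$, meaning that $\|\mathbf A_i\|_2^2\asymp\|\mathbf A_i\|_{\min}^2\asymp p^{1-\delta_i}$. Put $\delta_{\max}=\max_i\delta_i$ and $\kappa=p^{1-\delta_{\max}}$. We project the data to a fixed dimension $q$, in the spirit of Fan and Liao (2022), and then recover the loadings row by row. The projection does not have to remove the noise. For ease of notation, suppose there are $2n+h$ observations.

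**Projection.** Let $\widehat{\mathbf Q}$ and $\widehat{\boldsymbol\Lambda}$ contain the $q$ leading eigenvectors and eigenvalues of $\widehat{\mathbf S}=n^{-1}\sum_{t\le n}\mathbf y_t\mathbf y_t'$. Set $\mathbf B=\widehat{\mathbf Q}(\widehat{\boldsymbol\Lambda}+\tau\mathbf I)^{-1/2}$, where $\tau>0$. The remaining steps use the last $n$ time points and the instrument (2) formed from $\mathbf B'\mathbf y_{t-h}$.

**Initial estimation.** Apply Section 3.1 to $\mathbf B'\mathbf y_t$. Let the $q\times k$ matrices $\widehat{\mathbf C}_1,\dots,\widehat{\mathbf C}_m$ be orthonormal bases of the estimated spaces.

**Row estimation.** For $l=1,\dots,p$, apply Section 3.1 to $(\mathbf y_t'\mathbf B,y_{t,l})'$ and call the result $\widehat{\mathcal L}^{(l)}$. Choose $\widehat{\mathbf a}_{1l},\dots,\widehat{\mathbf a}_{ml}\in\mathbb R^k$ to minimize, to within $n^{-1/2}$, the distance from $\widehat{\mathcal L}^{(l)}$ to the tuple of spaces $\mathcal M\{(\widehat{\mathbf C}_i',\widehat{\mathbf a}_{il})'\}$. Let $\widehat{\mathbf A}_i$ have rows $\widehat{\mathbf a}_{il}'$.

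**Theorem 3.** *Assume Conditions 1, 4 and 5, and let $q$ be a sufficiently large constant. Let $n,p\to\infty$ with $\log p=o(n)$, $pn^{-1/2}=o(\tau)$ and $\tau=O(\kappa)$. If Condition 3 holds for the projected series, then after relabeling*
$$\mathcal D(\mathcal M(\widehat{\mathbf A}_i),\mathcal M(\mathbf A_i))=O_p(p^{\delta_i/2}n^{-1/2}),\qquad i=1,\dots,m,$$
*and $(\widehat k,\widehat m)$ computed from the projected series is consistent. Condition 3 holds whenever the law of $(\mathbf x_t,I_t)$ does not depend on $p$ and is as in Proposition 1(a) or (b).*

If all regimes are strong, that is $\delta_i=0$, we may take $\tau=p$. The cross-sectional dependence of the noise is then unrestricted (Remark 5). In general a suitable $\tau$ exists when $p^{\delta_{\max}}n^{-1/2}\to0$. For comparison, the rate of Liu and Chen (2020) with a given threshold variable is $p^{\delta_i/2+\delta_{\min}/2}n^{-1/2}$, where $\delta_{\min}=\min_i\delta_i$.

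**Theorem 4.** *Fix a law of $(\mathbf x_t,I_t)$ as in Proposition 1(a), standard normal noise, strengths in $[0,1)$ and a regime $i$. Let $n,p\to\infty$ with $p^{\delta_{\max}}n^{-1/2}\to0$. There is a family of loadings, satisfying Conditions 4–5 with common constants, such that for large $n$ every estimator of $\mathcal M(\mathbf A_i)$ has error at least $cp^{\delta_i/2}n^{-1/2}$ with probability at least $1/2$ at some member of the family. This holds even if the estimator observes all the $\mathbf x_t$ and $I_t$.*

## 4 Testing for switching and searching for a threshold variable

Let $c_\alpha=\{8\log(2/\alpha)\}^{1/2}$. We state the results for fixed $p$. In high dimension they are applied to the projected series.

**Theorem 5.** *Assume Condition 1.*

*(a) For every $n$, the set of $m$-tuples of $k$-dimensional spaces with $\widehat G\le c_\alpha n^{-1/2}$ covers $\mathcal L_0$ with probability at least $1-\alpha$. Under Conditions 2–3 its diameter is $O_p(n^{-1/2})$.*

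*(b) Let $H_0$ state that there are at most $\bar m$ regimes and that they share one $k$-dimensional loading space. Reject $H_0$ when*
$$\inf_{\dim L=k}\widehat G(L,\dots,L)>c_\alpha n^{-1/2},$$
*where $L$ is repeated $\bar m$ times. This test has level at most $\alpha$ for every $n$. Under Conditions 2–3 with $m\ge2$, its power tends to one.*

The null hypothesis allows the noise law to switch, so volatility regimes are not mistaken for changes in the loadings. The critical value is conservative.

Now let $m=2$, and let $z_t$ be an observed candidate. It is a *threshold variable* if $I_{t,1}=I(z_t<r_0)$ for some $r_0$, up to relabeling. In that case, for every $r$, at least one of the cells $\{z_t<r\}$ and $\{z_t\ge r\}$ contains a single regime.

For each cell, multiply $w_t$ by the indicator of the cell and compute $\inf_{\dim L=k}\widehat G(L)$. Let $S(z,r)$ be the smaller of the two values. Fix a dense sequence $r_1,r_2,\dots$ of real numbers, and retain the candidate if
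$$S(z,r_l)\le c_{\alpha2^{-l}}\,n^{-1/2}\quad\text{for all } l.$$
Since $S\le1$, only $O(n)$ values of $l$ need checking. Call a cell *mixed* if it meets both regimes with positive probability.

**Theorem 6.** *Assume Conditions 1–2, with $z_t$ measurable with respect to $\mathcal G_t$ of Condition 1.*

*(a) A threshold variable is retained with probability at least $1-\alpha$, for every $n$.*

*(b) Suppose that $(z_t,I_t)$ is stationary, both regimes have positive probability, $z_t$ has a continuous distribution, and Condition 3 holds for the instrument of every mixed cell. If $z_t$ is not a threshold variable, it is discarded with probability tending to one.*

**Remark 4.** Part (b) remains true if $\alpha\to0$ with $\log(1/\alpha)=o(n)$. The procedure then selects exactly the threshold variables in a finite pool, and reports when there is none. The condition on mixed cells can be checked by Proposition 1, whose proof is unchanged when $I_{t,i}$ is multiplied by the indicator of a cell. Here $z_t$ is taken as part of the exogenous process in cases (a) and (b), and as a function of $\mathbf y_{t-1}$ in case (c).

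## Appendix A.1 Regularity Conditions

Let $\mathcal C$ be the space of continuously differentiable functions from the closed unit ball of $\mathbb R^k$ to $\mathcal H$, with the $C^1$ norm. The integers $k$ and $m$ are fixed.

**Condition 1.** There is a filtration $(\mathcal G_t)$ such that $\mathbf x_t,I_t,w_t$ and $\mathbf y_{t-1}$ are $\mathcal G_t$-measurable. Each $\boldsymbol\varepsilon_{t,i}$ is independent of $\mathcal G_t$, and its law does not depend on $t$.

**Condition 2.** The tuple $(\mathbf A_1,\dots,\mathbf A_m)$ is admissible.

**Condition 3.** There is a compact set $\mathcal K\subset\mathcal C$ of nondegenerate functions such that the distance from each $\widehat g_i$ to $\mathcal K$ tends to zero in probability.

The last two conditions are used only when $p\to\infty$. Let $\boldsymbol\Sigma_i=\operatorname{Cov}(\boldsymbol\varepsilon_{t,i})$.

**Condition 4.** The entries of $\mathbf A_i$ are bounded by $C$, and regime $i$ has strength $\delta_i$. The noise coordinates have mean zero and fourth moments at most $C$, and $E\|\mathbf x_t\|^2\le C$. With probability tending to one, $\widehat\pi_i=n^{-1}\sum_{t\le n}I_{t,i}$ and the eigenvalues of $\widehat{\mathbf X}_i=n^{-1}\sum_{t\le n}\mathbf x_t\mathbf x_t'I_{t,i}$ lie in $[1/C,C]$.

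**Condition 5.** There are unknown $p\times q_0$ matrices $\mathbf B_0$, with $q_0$ fixed, such that $\|\mathbf B_0\|_2^2\le C/\kappa$, $\|\mathbf B_0'\boldsymbol\Sigma_i\mathbf B_0\|_2\le C$, and $(\mathbf B_0'\mathbf A_i)_{i\le m}$ stays in a compact set of admissible tuples. In addition, $\lim_{K\to\infty}\limsup_{p}\lambda_K(\boldsymbol\Sigma_i)/\kappa=0$ for each $i$.

**Remark 5.** Suppose that all regimes are strong and the distances between their loading spaces are bounded away from zero. Then Condition 5 follows from Condition 4, because $\operatorname{tr}\boldsymbol\Sigma_i\le Cp$. Take $\mathbf B_0$ to be $\kappa^{-1/2}$ times an orthonormal basis of $\sum_i\mathcal M(\mathbf A_i)$, padded with zero columns. The same choice works for a common strength $\delta<1$ if the noise has variance $O(\kappa)$ in those directions and all but a fixed number of its eigenvalues are bounded.

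## Appendix A.2 Lemmas and Proofs

Probabilities are outer probabilities where measurability is in question. We use the following fact several times. If $a_j$ are nonzero vectors and $\nu$ ranges over a finite set of integer vectors, the sums $\sum_j\nu_jt_ja_j$ are distinct for all $(t_j)$ outside finitely many proper subspaces. Hence they can be made distinct with arbitrarily small $t_j$.

**Lemma 1.** *Let $\Gamma=\prod_j\{0,\dots,N_j-1\}$ and $u_\nu=u+\sum_j\nu_je_j$ for $\nu\in\Gamma$. Let $\psi_j$, $j\in S$, be scalar functions, where $S$ is a subset of the indices. There is a subspace of $\mathbb C^\Gamma$, of codimension at most $|\Gamma|\sum_{j\in S}1/N_j$, whose elements $(c_\nu)$ satisfy*
$$\sum_\nu c_\nu\psi_j(u_\nu)\chi(u_\nu)=0$$
*for all $j\in S$ and all functions $\chi$ invariant under translation by $e_j$.*

*Proof.* The set $\Gamma$ splits into $|\Gamma|/N_j$ lines parallel to the $j$th axis, and $\chi(u_\nu)$ is constant on each. Require the sum of $c_\nu\psi_j(u_\nu)$ over each line to vanish. ∎

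**Lemma 2.** *In a fixed dimension, let $\Psi_n(u)=\sum_{i=1}^m\varphi_{i,n}(u)g_{i,n}(\mathbf A_{i,n}'u)$, with all functions bounded and continuous. Suppose that $(\mathbf A_{i,n})$ converges to an admissible tuple $(\mathbf A_i)$, that $|\varphi_{i,n}|\ge1/2$ on a fixed ball about zero, and that $g_{i,n}\to g_i$ in $\mathcal C$ with $g_i$ nondegenerate. Let $\mathcal L_n=(L_{1,n},\dots,L_{m',n})$ converge to $\mathcal L$.*

*(a) If some $\mathcal M(\mathbf A_i)$ lies in no member of $\mathcal L$, then $\liminf G(\mathcal L_n;\Psi_n)>0$.*

*(b) If $\mathcal L=(\mathcal M(\mathbf A_i))_{i\le m}$ and $d_n=\max_i\mathcal D(L_{i,n},\mathcal M(\mathbf A_{i,n}))>0$, then $\liminf G(\mathcal L_n;\Psi_n)/d_n>0$.*

*Proof.* It suffices to find a positive lower bound along a further subsequence of any given subsequence. We may thus assume that the regime in (a), or the regime attaining $d_n$ in (b), is $i=1$.

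Let $M=m'+m-2$. List the spaces $L_{1,n},\dots,L_{m',n},\mathcal M(\mathbf A_{2,n}),\dots,\mathcal M(\mathbf A_{m,n})$ as $V_{0,n},\dots,V_{M,n}$, with limits $V_j$. Every residual in (5) has the form
$$R_n(u)=\varphi_{1,n}(u)g_{1,n}(\mathbf A_{1,n}'u)+\sum_{j=0}^M\psi_j(u)\chi_j(\mathbf P_{V_{j,n}}u).$$
Take $N=2M+1$ and $\Gamma=\{0,1\}\times\{0,\dots,N-1\}^M$.

*Choice of the grid.* The space $\mathcal M(\mathbf A_1)$ is not contained in $V_j$ for any $j\ge0$ in case (a), or for any $j\ge1$ in case (b). For these $j$, choose $e_j\perp V_j$ with $\mathbf A_1'e_j\ne0$. Scale them so that they are small and the sums $\sum_j\nu_j\mathbf A_1'e_j$ over these $j$ are distinct. Let $e_{j,n}$ be the projection of $e_j$ onto $V_{j,n}^\perp$, so that $e_{j,n}\to e_j$.

In case (b), let $e_{0,n}$ maximize $\|\mathbf A_{1,n}'e\|$ among vectors $e\perp L_{1,n}$ of a small fixed length. Then $b_n=\mathbf A_{1,n}'e_{0,n}$ satisfies $\|b_n\|\asymp d_n\to0$. We may assume that $b_n/\|b_n\|\to\theta$.

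The map $\mathbf A_1'$ is onto and $g_1$ is nondegenerate. Hence there is a point $u$, as close to zero as we wish, such that the values and first partial derivatives of $g_1$ at the points $\mathbf A_1'(u+\sum_j\nu_je_j)$ are linearly independent. By continuity this holds for all $u$ in a closed ball $U$ of positive radius.

Put $u_\nu=u+\sum_{j=0}^M\nu_je_{j,n}$. We make all these choices small enough that, for $u\in U$ and large $n$, the points $u_\nu$ and $\mathbf A_{1,n}'u_\nu$ have norm less than one and $|\varphi_{1,n}(u_\nu)|\ge1/2$.

*Elimination.* Fix $u\in U$. Since $1/2+M/N<1$, Lemma 1 gives a unit vector $(c_\nu)$ that annihilates all the terms $\psi_j\chi_j$. Put $a_\nu=c_\nu\varphi_{1,n}(u_\nu)$, so that $\sum|a_\nu|^2\ge1/4$. By the Cauchy–Schwarz inequality,
$$\sum_\nu\|R_n(u_\nu)\|^2\ge\Big\|\sum_\nu a_\nu g_{1,n}(\mathbf A_{1,n}'u_\nu)\Big\|^2.\tag{6}$$

In case (a), the vectors $g_{1,n}(\mathbf A_{1,n}'u_\nu)$ converge uniformly on $U$ to linearly independent vectors. Thus the right side of (6) is at least a constant $c>0$.

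In case (b), write $\nu=(\nu_0,\lambda)$ and $v_\lambda=\mathbf A_{1,n}'u_{(0,\lambda)}$. The sum on the right of (6) equals
$$\sum_\lambda(a_{0\lambda}+a_{1\lambda})g_{1,n}(v_\lambda)+\sum_\lambda\|b_n\|a_{1\lambda}\frac{g_{1,n}(v_\lambda+b_n)-g_{1,n}(v_\lambda)}{\|b_n\|}.$$
By convergence in $\mathcal C$, the values and difference quotients here converge uniformly on $U$ to the values of $g_1$ and its derivatives in direction $\theta$. These limits are linearly independent. Hence the right side of (6) is at least
$$c\sum_\lambda\big(|a_{0\lambda}+a_{1\lambda}|^2+\|b_n\|^2|a_{1\lambda}|^2\big)\ge\frac c3\|b_n\|^2\sum_\nu|a_\nu|^2\ge c'd_n^2 .$$

The constants do not depend on $u$, $\psi_j$ or $\chi_j$. The density of $\mu$ is bounded below on the unit ball, so the integral over $U$ of the left side of (6) is at most $C\|R_n\|_\mu^2$. This proves both claims. ∎

**Lemma 3.** *Fix a compact set $\mathcal A$ of admissible tuples, a compact set $\mathcal K$ of nondegenerate functions, $\rho_0>0$ and $\bar m$. There is $c>0$ with the following property. Let $\Psi(u)=\sum_i\varphi_i(u)g_i(\mathbf A_i'u)$, with all functions bounded and continuous, where $(\mathbf A_i)\in\mathcal A$, $|\varphi_i(u)|\ge1/2$ for $\|u\|\le\rho_0$, and each $g_i$ is within $c$ of $\mathcal K$. Then:*

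*(a) $G(\mathcal L;\Psi)\ge c\,\mathcal D(\mathcal L,\mathcal L_0)$ for every $m$-tuple of $k$-dimensional spaces.*

*(b) $G(\mathcal L;\Psi)\ge c$ for every tuple of at most $\bar m$ spaces of dimension at most $k$ that has fewer than $m$ distinct members of dimension $k$.*

*Proof.* Otherwise there is a counterexample for each $c=1/n$. Pass to a subsequence along which the same assertion fails, the dimensions and coincidences among the members of $\mathcal L_n$ are constant, and $\mathcal L_n$, $\mathbf A_{i,n}$ and $g_{i,n}$ converge.

Since $G(\mathcal L_n;\Psi_n)\to0$, Lemma 2(a) shows that each limiting loading space is contained in a member of $\lim\mathcal L_n$, and therefore equals it. This is impossible in case (b). In case (a), it makes $\lim\mathcal L_n$ a relabeling of the limiting loading spaces, and Lemma 2(b) gives a contradiction. ∎

**Lemma 4.** *Let $\bar\Psi(u)=\sum_i\varphi_i(u)\widehat g_i(\mathbf A_i'u)$ and $\Delta=\|\widehat\Psi-\bar\Psi\|_\mu$. Under Condition 1,*
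$$E\Delta^2\le1/n,\qquad P(\sqrt n\,\Delta\ge s)\le2e^{-s^2/8}.$$
*Moreover, for every $\mathcal L$,*
$$|\widehat G(\mathcal L)-G(\mathcal L;\bar\Psi)|\le\Delta,\qquad \widehat G(\mathcal L_0)\le\Delta.\tag{7}$$

*Proof.* The function $\widehat\Psi-\bar\Psi$ is the average over $t$ of
$$\sum_iI_{t,i}e^{\iota u'\mathbf A_i\mathbf x_t}\{e^{\iota u'\boldsymbol\varepsilon_{t,i}}-\varphi_i(u)\}w_t .$$
These are martingale differences in $L^2(\mu;\mathcal H)$, with norm at most 2 and second moment at most 1. Orthogonality gives the first bound.

By Pinelis (1994, Theorem 3.5), a sum of $n$ Hilbert space martingale differences of norm at most $b$ has norm at least $r$ with probability at most $2\exp\{-r^2/(2nb^2)\}$. This gives the second bound. Finally, $G(\mathcal L;\cdot)$ is the distance to a set, and $G(\mathcal L_0;\bar\Psi)=0$. ∎

**Lemma 5.** *A real analytic function $g:\mathbb R\to\mathcal H$ whose values span an infinite-dimensional space is nondegenerate.*

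*Proof.* Fix $J$. Suppose that $g,g',\dots,g^{(2J-1)}$ are linearly dependent at every point. Then on some interval $g$ solves a linear differential equation with continuous scalar coefficients and leading coefficient one. Its values there, and by analyticity everywhere, lie in a finite-dimensional space. This is a contradiction, so these derivatives are independent at some $v^*$.

Take the nodes $v^*+v_1,\dots,v^*+v_J$, each twice. The divided differences of orders $r=0,\dots,2J-1$ tend to $g^{(r)}(v^*)/r!$ as $\max_a|v_a|\to0$. They are linear combinations of the $2J$ vectors (4) at $v=v^*$. Those vectors are therefore independent when $\max_a|v_a|$ is small. Their Gram determinant is analytic in $v$, so it is nonzero at points arbitrarily close to zero. ∎

**Lemma 6.** *Assume Conditions 1, 4 and 5, with $\tau$ as in Theorem 3 and $q$ a sufficiently large constant. With probability tending to one, $\|\mathbf B'\boldsymbol\Sigma_i\mathbf B\|_2\le C$ for all $i$, and $(\mathbf B'\mathbf A_i)_{i\le m}$ lies in a fixed compact set of admissible tuples.*

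*Proof.* Let $\mathbf S=\sum_i(\mathbf A_i\widehat{\mathbf X}_i\mathbf A_i'+\widehat\pi_i\boldsymbol\Sigma_i)$. The matrix $\widehat{\mathbf S}-\mathbf S$ is an average of martingale differences with expected squared Frobenius norms at most $Cp^2$. Hence $\|\widehat{\mathbf S}-\mathbf S\|_2=O_p(pn^{-1/2})=o_p(\tau)$. All statements below hold with probability tending to one.

In the positive semidefinite order, $\mathbf B'\mathbf S\mathbf B\le\mathbf B'(\widehat{\mathbf S}+\tau\mathbf I)\mathbf B=\mathbf I$. By Condition 4, this bounds $\mathbf B'\boldsymbol\Sigma_i\mathbf B$ and $\mathbf B'\mathbf A_i$.

For $q\ge m(k+K)$, Weyl's inequalities give $\lambda_{q+1}(\mathbf S)\le\sum_i\lambda_K(\boldsymbol\Sigma_i)$. Given $\epsilon>0$, Condition 5 therefore allows us to choose $q$ so that
$$\|(\mathbf I-\widehat{\mathbf Q}\widehat{\mathbf Q}')\mathbf A_i\|_2^2\le C\{\lambda_{q+1}(\mathbf S)+2\|\widehat{\mathbf S}-\mathbf S\|_2\}\le\epsilon\kappa .$$
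Put $\mathbf Z=\mathbf B_0'\widehat{\mathbf Q}(\widehat{\boldsymbol\Lambda}+\tau\mathbf I)^{1/2}$. Then $\mathbf Z\mathbf B'=\mathbf B_0'\widehat{\mathbf Q}\widehat{\mathbf Q}'$, and
$$\|\mathbf Z\|_2^2\le\|\mathbf B_0'(\widehat{\mathbf S}+\tau\mathbf I)\mathbf B_0\|_2\le C,\qquad\|\mathbf Z\mathbf B'\mathbf A_i-\mathbf B_0'\mathbf A_i\|_2^2\le C\epsilon,$$
with $C$ independent of $q$.

Admissible tuples form an open set. For small $\epsilon$, the tuple $(\mathbf Z\mathbf B'\mathbf A_i)$ thus lies in a fixed compact set $\mathcal A_1$ of admissible tuples. Consider the tuples $(\mathbf C_i)$ with $\|\mathbf C_i\|_2\le C$ such that $(\mathbf Z\mathbf C_i)\in\mathcal A_1$ for some $\mathbf Z$ with $\|\mathbf Z\|_2^2\le C$. They form a compact set. Each is admissible, because left multiplication cannot raise a rank or separate equal column spaces. ∎

**Proof of Theorem 1.** Applying (3) to the other model gives $G(\widetilde{\mathcal L};\Psi)=0$, where $\widetilde{\mathcal L}$ is its tuple of loading spaces. Lemma 2(a), with constant sequences, gives the inclusions. The remaining claims follow by comparing dimensions. ∎

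**Proof of Proposition 1.** The ergodic theorem in the separable Banach space $\mathcal C$ gives $\widehat g_i\to g_i$. It remains to prove nondegeneracy. In the exogenous cases,
$$g_i(v)(\omega)=\sum_l\varphi_l(\omega)K_{il}(v,\mathbf A_l'\omega).\tag{8}$$

*(a)* Let $E_*$ denote expectation given $I_{t,i}I_{t-h,j}=1$. Put $Z=\boldsymbol\Phi\mathbf x_{t-h}$ and $\mathbf W=-\mathbf A_j(\mathbf A_j'\mathbf A_j)^{-1}\boldsymbol\Phi'$. Choose $\rho<1/2$ so that $E_*e^{\iota v'\boldsymbol\eta}\ne0$ and $\varphi_j(\mathbf Wv)\ne0$ for $\|v\|\le2\rho$. Suppose that, for some distinct $v_1,\dots,v_J$ of norm at most $\rho$, the vectors (4) for $g_i$ are dependent at every $v$ near zero.

Take $N>(k+1)J(m-1)$ and $\Gamma=\{0,\dots,N-1\}^{m-1}$. For $l\ne j$, choose $e_l\perp\mathcal M(\mathbf A_l)$ with $\mathbf A_j'e_l\ne0$, and put
$$\gamma_\nu=-(\boldsymbol\Phi')^{-1}\mathbf A_j'\sum_{l\ne j}\nu_le_l .$$
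Scale the $e_l$ so that they are small and all the points $\gamma_\nu+v_a$ are distinct.

For each $\lambda\in\Gamma$, the dependence at $v=\gamma_\lambda$ gives a nonzero function
$$f_\lambda(x)=\sum_a(\alpha_{\lambda a}+\beta_{\lambda a}'x)e^{\iota(\gamma_\lambda+v_a)'x}$$
with $E\{f_\lambda(\mathbf x_t)I_{t,i}w_t\}=0$. This means that, for all $\omega$,
$$\sum_l\varphi_l(\omega)E\{f_\lambda(\mathbf x_t)e^{\iota\omega'\mathbf A_l\mathbf x_{t-h}}I_{t,i}I_{t-h,l}\}=0.\tag{9}$$

Let $\widetilde f_\lambda(z)=E_*f_\lambda(z+\boldsymbol\eta)$. It has the same form and frequencies as $f_\lambda$. It is nonzero, since the leading coefficients at each frequency are multiplied by a nonzero value of the characteristic function of $\boldsymbol\eta$. Different $\lambda$ use disjoint frequencies and $Z$ has a density, so the variables $\widetilde f_\lambda(Z)$ are linearly independent.

Let $\theta_0=0$ and let $\theta_1,\dots,\theta_k$ be the coordinate vectors. For small $\epsilon>0$, evaluate (9) at
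$$\omega=\mathbf W(v_a+\epsilon\theta_r)+\sum_{l\ne j}\nu_le_l .$$
These points form $(k+1)J$ grids, and $\varphi_j$ does not vanish on them. Apply Lemma 1 on each grid to the terms $l\ne j$. It follows that the matrix with rows $\lambda$, columns $(\nu,a,r)$ and entries
$$E_*\{\widetilde f_\lambda(Z)e^{-\iota(\gamma_\nu+v_a+\epsilon\theta_r)'Z}\}$$
has rank at most $(k+1)J(m-1)|\Gamma|/N<|\Gamma|$.

For $r\geq1$, subtract column $(\nu,a,0)$ from column $(\nu,a,r)$, divide by $-\iota\epsilon$, and let $\epsilon\to0$. The rank bound persists. By dominated convergence, the limit consists of the inner products of the $\widetilde f_\lambda(Z)$ with the variables $e^{\iota(\gamma_\nu+v_a)'Z}$ and $Z_re^{\iota(\gamma_\nu+v_a)'Z}$. The span of these variables contains every $\widetilde f_\lambda(Z)$. Hence the limit has rank $|\Gamma|$, a contradiction.

*(b)* Both $g_i$ and $s\mapsto K_{ij}(\cdot,s)\in L^2(\mu)$ are real analytic. The latter is nondegenerate by Lemma 5. Suppose that the values of $g_i$ span a space of finite dimension $R$.

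Choose $N$ with $N^m>R+(m-1)N^{m-1}$. Take $e_l$, $l\ne j$, as in (a), and take $e_j$ proportional to $\mathbf A_j$. By nondegeneracy, we can choose their scales and a small $\omega$ so that the grid $\omega_\nu=\omega+\sum_l\nu_le_l$, $\nu\in\{0,\dots,N-1\}^m$, has two properties: $\varphi_j(\omega_\nu)\ne0$, and the functions $K_{ij}(\cdot,\mathbf A_j'\omega_\nu)$ are linearly independent.

By (8) and Lemma 1, these $N^m$ functions span a space of dimension at most $R+(m-1)N^{m-1}$. This is a contradiction. So Lemma 5 applies to $g_i$.

*(c)* Write $I_{t,i}=I(\mathbf y_{t-1}\in\Omega_i)$, and let $\phi_l$ be the noise density in regime $l$. For $f$ and $\widetilde f$ as in (a), the function $E\{f(\mathbf x_t)I_{t,i}w_t\}$ is the Fourier transform of the restriction to $\Omega_i$ of
$$D(y)=\sum_lE\{\widetilde f(\boldsymbol\Phi\mathbf x_{t-1})I_{t-1,l}\phi_l(y-\mathbf A_l\mathbf x_{t-1})\}.$$
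The function $D$ is real analytic, and $\Omega_i$ has positive Lebesgue measure. If the transform vanishes, then $D\equiv0$, and so for all $\omega$
$$\sum_l\varphi_l(\omega)E\{\widetilde f(\boldsymbol\Phi\mathbf x_{t-1})e^{\iota\omega'\mathbf A_l\mathbf x_{t-1}}I_{t-1,l}\}=0 .$$
Use this in place of (9), and let $E_*$ condition on $I_{t-1,j}=1$ for any $j$. The rest of the argument in (a) is unchanged. ∎

**Proof of Theorem 2 and Corollary 1.** Each $|\varphi_i|$ is at least $1/2$ near zero. By Condition 3, Lemma 3 applies to $\bar\Psi$ with probability tending to one. On that event, (7) gives
$$c\,\mathcal D(\widehat{\mathcal L},\mathcal L_0)\le G(\widehat{\mathcal L};\bar\Psi)\le\widehat G(\widehat{\mathcal L})+\Delta\le2\Delta+n^{-1/2}.\tag{10}$$
Lemma 4 now proves Theorem 2.

By (7), the pair $(k,m)$ is accepted with probability tending to one. By Lemma 3(b), every tuple belonging to an earlier pair has $\widehat G\ge c-\Delta$. This proves the corollary. ∎

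**Remark 6.** For $m\ge2$, take $M=2m-2$ and $N,\Gamma$ as in Lemma 2. Put $R=|\Gamma|\{1/2+(m-1)/N\}$ and
$$G_*(\mathcal L;\Psi)^2=\sup_{e_0,\dots,e_M}\int_{\|u\|\le1}\lambda_{R+1}\big[\langle\Psi(u_\nu),\Psi(u_{\nu'})\rangle\big]_{\nu,\nu'\in\Gamma}\,du .$$
The $e_j$ have norm at most one. The vectors $e_0,\dots,e_{m-1}$ are orthogonal to the respective members of $\mathcal L$, taken in any order.

Lemma 1 gives $G_*(\mathcal L_0;\bar\Psi)=0$. Weyl's inequality for singular values gives (7) with $C\Delta$ in place of $\Delta$. The eigenvectors of the $|\Gamma|-R$ smallest eigenvalues span a space containing a unit vector that annihilates regimes $2,\dots,m$. Using this vector in (6) gives Lemma 3(a) for $G_*$. Hence Theorem 2 also holds for $G_*$, which involves only finite-dimensional optimization. For two regimes the matrix is $50\times50$, but its size grows rapidly with $m$.

**Proof of Theorem 3.** Work on the event of Lemma 6. Put $\mathbf C_i=\mathbf B'\mathbf A_i$, and let $\mathbf a_{il}'$ be the $l$th row of $\mathbf A_i$.

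*Errors in the fixed-dimensional problems.* Given $\mathbf B$, the projected series and the $p$ augmented series satisfy Condition 1. Their loadings $(\mathbf C_i)$ and $((\mathbf C_i',\mathbf a_{il})')$ lie in fixed compact sets of admissible tuples. Their noise has bounded second moments, so its characteristic functions have modulus at least $1/2$ on a fixed ball. All these series share the same $\widehat g_i$.

With probability tending to one, Lemma 3 and (10) therefore hold for all of them with one constant. In particular, the proof of Corollary 1 applies. Let $\Delta_0,\Delta_1,\dots,\Delta_p$ be the errors in Lemma 4, and put $\zeta_l=\Delta_0+\Delta_l+n^{-1/2}$. Lemma 4 and $\log p=o(n)$ give
$$\max_l\zeta_l=o_p(1),\qquad\sum_l\zeta_l^2=O_p(p/n).\tag{11}$$

*The rows.* Relabel so that $\mathcal D(\mathcal M(\widehat{\mathbf C}_i),\mathcal M(\mathbf C_i))\le C(\Delta_0+n^{-1/2})$. Put $\mathbf C_i^+=(\mathbf C_i'\mathbf C_i)^{-1}\mathbf C_i'$ and $\mathbf H_i=\mathbf C_i^+\widehat{\mathbf C}_i$. Then $\|\mathbf C_i\mathbf H_i-\widehat{\mathbf C}_i\|_2\le C(\Delta_0+n^{-1/2})$, so $\mathbf H_i$ and its inverse are bounded.

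The true spaces of the $l$th augmented series are
$$V_{il}=\{(z',\mathbf a_{il}'\mathbf C_i^+z)':z\in\mathcal M(\mathbf C_i)\}.$$
The trial rows $\mathbf a_{il}'\mathbf H_i$ give a tuple within $C\zeta_l$ of $(V_{il})_{i\le m}$. By (10) and the triangle inequality, so do the estimated rows. Suppose that the $i$th estimated space is matched with $V_{jl}$.

In a unit vector of $V_{jl}$, the first $q$ coordinates have norm bounded away from zero. By (11), the same holds in the estimated space. The columns of $(\widehat{\mathbf C}_i',\widehat{\mathbf a}_{il})'$ are therefore bounded, and they lie within $C\zeta_l$ of $V_{jl}$. It follows that $\mathcal M(\widehat{\mathbf C}_i)$ is within $C\zeta_l$ of $\mathcal M(\mathbf C_j)$, which forces $j=i$.

The functional $(z',s)'\mapsto s-\mathbf a_{il}'\mathbf C_i^+z$ has bounded norm and vanishes on $V_{il}$. Applying it to these columns gives $\|\widehat{\mathbf a}_{il}-\mathbf H_i'\mathbf a_{il}\|\le C\zeta_l$. By (11),
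$$\frac{\|\widehat{\mathbf A}_i-\mathbf A_i\mathbf H_i\|_F}{\|\mathbf A_i\mathbf H_i\|_{\min}}=O_p(p^{\delta_i/2}n^{-1/2}).$$
This ratio tends to zero, so $\widehat{\mathbf A}_i$ has rank $k$ with probability tending to one. The ratio also bounds $\|(\mathbf I-\mathbf P_{\mathcal M(\widehat{\mathbf A}_i)})\mathbf P_{\mathcal M(\mathbf A_i)}\|_F$, which proves the rate.

*Verification of Condition 3.* Let $\mathcal K$ consist of all the functions (8) obtained as the loadings range over the compact set of Lemma 6 and the noise laws range over the laws on $\mathbb R^q$ with second moment at most $Cq$. This set of laws is weakly compact, and (8) is continuous in the loadings and laws by dominated convergence. Hence $\mathcal K$ is compact. Its members are nondegenerate by Proposition 1.

Given $\mathbf B$ and the whole path of $(\mathbf x_t,I_t)$, the summands of $\widehat g_i$ are independent. Their average has mean (8), with the projected loadings and noise laws, and with $K_{il}$ replaced by its sample version. At each $v$, the deviations of $\widehat g_i$ and its gradient from this mean have conditional second moment at most $n^{-2}\sum_t(1+\|\mathbf x_t\|^2)=o_p(1)$. These deviations have Lipschitz constants $O_p(1)$, so they tend to zero uniformly in $v$.

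By the ergodic theorem, the sample versions of $K_{il}$ and of its gradient in $v$ converge uniformly on compact sets. They are also uniformly $O_p(1)$, so the contribution of large $\omega$ to the norm of $L^2(\mu)$ is negligible. Thus the distance from $\widehat g_i$ to $\mathcal K$ tends to zero in probability. ∎

**Proof of Theorem 4.** Place the $mk$ loading columns on disjoint blocks of $\lfloor p/(2mk)\rfloor$ coordinates in the first half of the panel. Give the columns of regime $j$ the entries $p^{-\delta_j/2}$. Form $\mathbf B_0$ by dividing each column by its squared norm.

Let $p'=\lfloor p/2\rfloor$. The Varshamov–Gilbert bound (Tsybakov, 2009, Lemma 2.9) gives $K\ge2^{p'/8}$ binary vectors $\mathbf b$, supported on the last $p'$ coordinates, with pairwise Hamming distances at least $p'/8$. Replace the first column $\mathbf a$ of $\mathbf A_i$ by $\mathbf a+\epsilon\mathbf b$, where $\epsilon=c_0n^{-1/2}$. For large $n$ we have $\epsilon^2p'\le\|\mathbf a\|^2$, and Conditions 4–5 hold with common constants.

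For two such vectors and any real $s$,
$$\|\mathbf a+\epsilon\mathbf b-s(\mathbf a+\epsilon\widetilde{\mathbf b})\|^2=(1-s)^2\|\mathbf a\|^2+\epsilon^2\|\mathbf b-s\widetilde{\mathbf b}\|^2\ge\tfrac12\epsilon^2\|\mathbf b-\widetilde{\mathbf b}\|^2 .$$
The other columns are orthogonal to these vectors. The $K$ loading spaces are therefore separated by a constant multiple of $p^{\delta_i/2}n^{-1/2}$.

With the factors and regimes observed, the pairwise Kullback–Leibler divergences are at most $\beta=Cc_0^2p'$. By Fano's inequality, any rule for choosing among the $K$ models errs with probability at least $1-(\beta+\log2)/\log K$ under one of them. This exceeds $1/2$ for small $c_0$ and large $p$. Apply it to the rule that selects the space nearest to the estimate. ∎

**Proof of Theorem 5.** Coverage follows from (7) and Lemma 4. Under $H_0$, the tuple that repeats the common loading space has $G(\cdot;\bar\Psi)=0$, so the level follows in the same way.

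Under Conditions 2–3, Lemma 3 applies to $\bar\Psi$ with probability tending to one. Part (a) of that lemma places the confidence set within $(c_\alpha n^{-1/2}+\Delta)/c$ of $\mathcal L_0$. If $m\ge2$, part (b) shows that the test statistic is at least $c-\Delta$. ∎

**Proof of Theorem 6.** *(a)* For $r\le r_0$ the cell $\{z_t<r\}$ contains only one regime, and for $r>r_0$ the cell $\{z_t\ge r\}$ does. With the instrument of that cell, $\widehat g_i$ vanishes for the other regime. Hence $S(z,r)$ is at most the corresponding $\Delta$. Lemma 4 bounds the probability of rejection by $\sum_l\alpha2^{-l}=\alpha$.

*(b)* Since $z_t$ has a continuous distribution, the values of $r$ for which $\{z_t<r\}$ is mixed form a nonempty interval $(r_-,\infty)$. Those for which $\{z_t\ge r\}$ is mixed form a nonempty interval $(-\infty,r_+)$.

If $r_+\le r_-$, neither cell is mixed at $r=r_+$. Both regimes have positive probability, so $z_t$ would then be a threshold variable. Thus $r_-<r_+$, and both cells are mixed at some $r_l$. Lemma 3(b) and (7), applied to each cell, give $S(z,r_l)\ge c-o_p(1)$. The candidate is therefore discarded with probability tending to one. ∎
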